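\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\uaut}{\underline{aut}}
\DeclareMathOperator{\usaut}{\underline{saut}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\im}{im}
\newcommand{\Uscr}{\mathcal U}
\newcommand{\Cscr}{\mathcal C}
\newcommand{\Hscr}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}

\title[Zero divisors in Manin's quantum groups]{Manin's quantum group of a Koszul regular domain has no zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

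\begin{document}

\begin{abstract}
Let $A$ be a Koszul Artin--Schelter regular algebra of any dimension. We prove that if $A$ is a domain, then so is Manin's universal Hopf algebra $\uaut(A)$. We also prove that $A$ is a domain if and only if the Hopf--Galois object linking $A$ to the polynomial ring is one. Both results follow from an explicit description of an associated graded algebra, which also gives a standard monomial basis for Manin's non-commutative $\mathrm{GL}_d$. We obtain a parallel result for the quantum special linear group of $A$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
We work over an algebraically closed field $k$.

Manin \cite{Man} attaches to a connected graded algebra $A$ a universal coacting Hopf algebra $\uaut(A)$. When $A$ is Koszul and Artin--Schelter regular, Raedschelders and Van den Bergh \cite{RV} showed that, as a coalgebra, $\uaut(A)$ closely resembles the coordinate ring of a reductive group. They also showed that its monoidal category of comodules depends only on the dimension of $A$.

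The ring structure of $\uaut(A)$ is less well understood. Walton and Wang \cite{WW}, and later Chirvasitu, Walton and Wang \cite{CWW}, raised the problem of deciding which ring theoretic properties of a regular algebra pass to its universal quantum groups. Polynomial growth does not. The next property to examine is the absence of zero divisors. The difficulty is that $\uaut(A)$ is obtained by inverting a determinant which is not normal, so the usual arguments with Ore localisation do not apply.

The question is also related to the conjecture that regular algebras of polynomial growth are domains (see \cite{AS,ATV}). This is still a hypothesis in the recent classification of four dimensional algebras in \cite{Ing}. Every Koszul regular algebra determines a Hopf--Galois object for $\uaut(k[x_1,\dots,x_d])$, and one may ask whether this object detects its zero divisors.

\subsection{Main results}
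From now on a \emph{regular algebra} is a Koszul Artin--Schelter regular algebra of global dimension $d\ge2$. As in \cite{RV}, no growth condition is imposed. Put $S=k[x_1,\dots,x_d]$.

Two regular algebras $A$, $B$ of the same dimension are linked by a bi-Galois object $\uaut(A,B)$, recalled in \S\ref{galois}, and $\uaut(A,A)=\uaut(A)$. It contains a distinguished unit $\delta$, the quantum determinant.

\begin{theorem}[Theorems \ref{domain} and \ref{converse}]\label{main}
Let $A$ and $B$ be regular algebras of dimension $d$.
\begin{enumerate}
\item If $A$ and $B$ are domains, then so is $\uaut(A,B)$, and its units are the non-zero scalar multiples of the powers of $\delta$. In particular $\uaut(A)$ is a domain whenever $A$ is.
\item If $\uaut(A,B)$ is a domain and $B$ has a point module, then $A$ is a domain.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{criterion}
A regular algebra $A$ of dimension $d$ is a domain if and only if $\uaut(A,S)$ is a domain.
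\end{corollary}

Theorem \ref{main}(1) applies to polynomial rings, to Sklyanin algebras \cite{TV}, and to all regular algebras which are noetherian and Auslander regular \cite{Lev}. Some conclusions need no assumption on zero divisors.

\begin{theorem}[Theorem \ref{prime}]
For all regular algebras $A$, $B$ of dimension $d$, the algebra $\uaut(A,B)$ is prime and semiprimitive, with centre $k$.
\end{theorem}

Imposing $\delta=1$ gives the quantum special linear group $\usaut(A)$. Hopf algebras of this kind are studied in \cite{BDV,WW}.

\begin{theorem}[Theorem \ref{special}]
If $A$ is regular and $A\ot A^{\op}$ is a domain, then $\usaut(A)$ is a domain. So is the quotient of $\uaut(A)$ which makes $\delta$ central.
\end{theorem}

For $A=S$ we also obtain an explicit basis of $\uaut(A)$, consisting of products of minors and powers of $\delta$ (Theorem \ref{basis}).

These results have two limitations. First, Corollary \ref{criterion} reformulates the domain conjecture for Koszul regular algebras, but we do not prove that conjecture. Second, we do not decide whether $\uaut(S)$ embeds in a skew field. Example \ref{noskew} shows that $\uaut(A)$ has no such embedding for some regular domains $A$.

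\subsection{The height filtration}
The representations of $\uaut(A)$ are indexed by a submonoid $\Lambda$ of a free group. A height function on $\Lambda$ gives a filtration with
\[
\gr\uaut(A,B)=\bigoplus_{\lambda\in\Lambda}\nabla_A(\lambda)\ot\Delta_B(\lambda)^*,
\]
where $\nabla$ and $\Delta$ are the costandard and standard comodules. We then make two observations about the product.

The first is that the algebra $\bigoplus_\lambda\nabla_A(\lambda)$ embeds in the free product of $A$ with $k\langle s,\delta^{\pm1}\rangle$. The second is that when two homogeneous elements of $\gr\uaut(A,B)$ are multiplied, relations intervene in at most one of the two tensor factors. For this reason Theorem \ref{main} needs no hypothesis on the tensor product of $A$ and $B^{\op}$.

\subsection{Relation with other work}
All the representation theory we use is from \cite{RV}, and it is stated in \S\ref{categoryU}. The case $A=k[x_1,x_2]$ is studied in detail in \cite{RV2}. Bi-Galois objects are due to Schauenburg \cite{Sch}. Those attached to Manin's Hopf algebras are investigated in \cite{H1,H2}, where their non-vanishing is related to regularity.

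For a reductive group the height filtration is the contraction of Popov and Grosshans \cite{Pop,Gro}, and $\bigoplus_\lambda\nabla(\lambda)$ is the coordinate ring of the basic affine space. The description of the individual spaces $\nabla_A(\lambda)$ by distributive lattices goes back to \cite{PP,KV}. Theorem \ref{basis} is an analogue, for invertible Manin matrices \cite{CFR}, of the straightening law of \cite{DRS}.

\section{Preliminaries}

\subsection{Notation and conventions}
Unadorned tensor products are over $k$, and $*$ between algebras denotes the free product. A \emph{point module} is a cyclic graded right module with Hilbert series $1/(1-t)$.

A free group admits a total order invariant under left and right multiplication. Hence an algebra graded by a submonoid of a free group is a domain as soon as products of non-zero homogeneous elements are non-zero. We will also use the following fact several times.

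\begin{lemma}\label{spectator}
Let $E$ be a domain and let $P$, $Q$ be vector spaces. If $x\in P\ot E$ and $y\in E\ot Q$ are non-zero, then their product in $P\ot E\ot Q$ is non-zero.
\end{lemma}
\begin{proof}
Choose $p\in P^*$ and $q\in Q^*$ such that $x'=(p\ot1)x$ and $y'=(1\ot q)y$ are non-zero. Then $p\ot1\ot q$ sends the product to $x'y'\ne0$.
\end{proof}

\subsection{Koszul algebras}
Let $A=TV/(R)$ be a quadratic algebra. For fixed $n$ put
\[
K_i=V^{\ot i-1}\ot R\ot V^{\ot n-i-1}\subset V^{\ot n}\qquad(1\le i<n).
\]
Put also $R_n=\bigcap_iK_i$ for $n\ge2$, and $R_1=V$, $R_0=k$. By Backelin's criterion \cite[Ch.~2, Theorem 4.1]{PP}, $A$ is Koszul if and only if the $K_i$ generate a distributive lattice for every $n$. A finite family of subspaces generates a distributive lattice if and only if there is a basis such that each of them is spanned by a part of it \cite[Ch.~1, \S7]{PP}. If $A$ is regular of dimension $d$, then $\dim R_d=1$ and $R_n=0$ for $n>d$.

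In \S\ref{sl} we need the Poincar\'e--Birkhoff--Witt theorem in the following form.

\begin{theorem}[{\cite{BG}, \cite[Ch.~5]{PP}}]\label{pbw}
Let $TW/(Q)$ be Koszul, let $\pi:Q\to k\oplus W$ be linear, and put $P=\{q-\pi(q)\mid q\in Q\}$. Suppose that
\[
(\pi\ot1)t-(1\ot\pi)t\in P\qquad\text{for all }t\in(Q\ot W)\cap(W\ot Q).
\]
Then $\gr(TW/(P))=TW/(Q)$ for the filtration by word length.
\end{theorem}

\subsection{The category $\Uscr$}\label{categoryU}
Let $\Lambda$ be the submonoid of the free group on $r_1,\dots,r_d$ generated by $r_1,\dots,r_{d-1},r_d^{\pm1}$, and put $r_0=1$. Each $\lambda\in\Lambda$ has a unique expression
\begin{equation}\label{normal}
\lambda=r_d^{e_0}r_{a_1}r_d^{e_1}\cdots r_{a_m}r_d^{e_m},\qquad 1\le a_p\le d-1,\quad e_p\in\ZZ.
\end{equation}
Give $\Lambda$ the smallest bi-invariant partial order for which $r_{a+b}<r_ar_b$ and $1<r_ar_d^{-1}r_{d-a}$, where $1\le a,b\le d-1$ and $a+b\le d$. A subset is \emph{saturated} if it is closed downwards.

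In \cite[\S3]{RV} a strict monoidal category $\Uscr$ with objects $\Lambda$ is constructed. Its generating morphisms are, for $1\le a,b\le d-1$,
\[
\phi_{a,b}:r_{a+b}\to r_ar_b\quad(a+b\le d),\qquad
\theta_{a,b}:r_ar_d^{-1}r_b\to r_{a+b-d}\quad(a+b\ge d).
\]
They satisfy
\begin{align}
(\phi_{a,b}r_c)\circ\phi_{a+b,c}&=(r_a\phi_{b,c})\circ\phi_{a,b+c},\label{pp}\\
\theta_{a+b-d,c}\circ(\theta_{a,b}r_d^{-1}r_c)&=\theta_{a,b+c-d}\circ(r_ar_d^{-1}\theta_{b,c}),\label{tt}\\
(r_a\theta_{b,c})\circ(\phi_{a,b}r_d^{-1}r_c)&=\phi_{a,b+c-d}\circ\theta_{a+b,c},\label{pt}\\
(\theta_{a,b}r_c)\circ(r_ar_d^{-1}\phi_{b,c})&=\phi_{a+b-d,c}\circ\theta_{a,b+c},\label{tp}
\end{align}
where $\phi_{a,0}$, $\phi_{0,c}$, $\theta_{d,c}$ and $\theta_{a,d}$ denote identities. The category $\Uscr$ is rigid. Its duality is the anti-automorphism of $\Lambda$ given by $r_a^*=r_{d-a}r_d^{-1}$, and it exchanges the morphisms of the form $u\phi_{a,b}v$ with those of the form $u\theta_{a,b}v$.

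A regular algebra $A$ of dimension $d$ gives a monoidal functor $M_A$ from $\Uscr$ to finite dimensional vector spaces \cite[\S4]{RV}. It sends $r_a$ to $R_a$, and $\phi_{a,b}$ to the inclusion $R_{a+b}\subset R_a\ot R_b$. By \cite[Lemma 6.1.2]{RV}, the costandard and standard comodules are
\begin{equation}\label{nabla}
\nabla_A(\lambda)=M_A(\lambda)\Big/\sum\im M_A(u\phi_{a,b}v),\qquad
\Delta_A(\lambda)=\bigcap\ker M_A(u\theta_{a,b}v).
\end{equation}
The sum runs over the morphisms with target $\lambda$, which correspond to the indices $0<p<m$ in \eqref{normal} with $e_p=0$ and $a_p+a_{p+1}\le d$. The intersection runs over the morphisms with source $\lambda$, which correspond to the indices $0<p<m$ with $e_p=-1$ and $a_p+a_{p+1}\ge d$.

For $\Sigma\subset\Lambda$ let $C(\Sigma)$ be the coend of $M_A$ over the full subcategory on $\Sigma$. It is spanned by bilinear symbols $[v|\xi]_\lambda$, where $\lambda\in\Sigma$, $v\in M_A(\lambda)$ and $\xi\in M_A(\lambda)^*$. The relations are $[M_A(f)v|\xi]=[v|M_A(f)^*\xi]$ for the morphisms $f$ of that subcategory.

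\begin{theorem}[Raedschelders--Van den Bergh]\label{rv}
Let $A$, $B$ be regular algebras of dimension $d$.
\begin{enumerate}
\item We have $\uaut(A)=C(\Lambda)$, with $[v|\xi]_\lambda[w|\eta]_\mu=[v\ot w|\xi\ot\eta]_{\lambda\mu}$. In particular $M_A$ takes values in $\uaut(A)$-comodules.
\item Let $\Sigma\subset\Sigma'$ be saturated, with the elements of $\Sigma'-\Sigma$ pairwise incomparable. Then there is an exact sequence
\[
0\to C(\Sigma)\to C(\Sigma')\to\bigoplus_{\lambda\in\Sigma'-\Sigma}\nabla_A(\lambda)\ot\Delta_A(\lambda)^*\to0,
\]
in which $[v|\xi]_\lambda\mapsto\bar v\ot\xi|_{\Delta_A(\lambda)}$ for $\lambda\in\Sigma'-\Sigma$.
\item There is a $k$-linear monoidal equivalence between the categories of finite dimensional comodules over $\uaut(A)$ and over $\uaut(B)$ which carries the functor $M_A$ to $M_B$.
\end{enumerate}
\end{theorem}
Here (1) is \cite[Theorem 5.1]{RV}, (2) is the continuous dual of \cite[Theorem 6.2.3]{RV}, and (3) is the equivalence constructed in the proof of \cite[Theorem 7.2.3]{RV}.

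\subsection{Galois objects}\label{galois}
Let $\Cscr$ be the category of finite dimensional $\uaut(A)$-comodules, with forgetful functor $F_A$. Theorem \ref{rv}(3) gives a second exact monoidal functor $F_B$ from $\Cscr$ to vector spaces. Write $M(\lambda)$ and $\Delta(\lambda)$ for $M_A(\lambda)$ and $\Delta_A(\lambda)$ viewed as objects of $\Cscr$. Then $F_B$ sends them to $M_B(\lambda)$ and $\Delta_B(\lambda)$. The bi-Galois object corresponding to the equivalence is the coend
\[
\uaut(A,B)=\int^{X\in\Cscr}F_A(X)\ot F_B(X)^*.
\]
We write $[v|\xi]_\lambda$ for the class of $v\ot\xi\in M_A(\lambda)\ot M_B(\lambda)^*$. These symbols multiply as in Theorem \ref{rv}(1), and for $f:\mu\to\lambda$ in $\Uscr$ they satisfy
\begin{equation}\label{slide}
[M_A(f)v|\xi]_\lambda=[v|M_B(f)^*\xi]_\mu.
\end{equation}
Fix basis vectors of the lines $M_A(r_d)$ and $M_B(r_d)^*$. We denote each of them by $\delta$, and we use the same letter for the unit $[\delta|\delta]_{r_d}$.

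Morphisms in $\Uscr$ preserve the degree defined by $\deg r_a=a$. Therefore $\uaut(A)$ is a direct sum of subcoalgebras indexed by $\ZZ$, the category $\Cscr$ splits accordingly, and $\uaut(A,B)$ is a $\ZZ$-graded algebra.

\section{The basic affine space}

\subsection{Two algebras graded by $\Lambda$}
With the tensor product as multiplication we have
\[
\bigoplus_{\lambda}M_A(\lambda)=T(R_1\oplus\dots\oplus R_{d-1})*k[\delta^{\pm1}].
\]
By \eqref{nabla}, its quotient by the ideal generated by the subspaces $R_{a+b}\subset R_a\ot R_b$ is
\[
N_A=\bigoplus_\lambda\nabla_A(\lambda).
\]
Similarly $N'_B=\bigoplus_\lambda\Delta_B(\lambda)^*$ is the quotient of the algebra $\bigoplus_\lambda M_B(\lambda)^*$ by the ideal generated by the images of the maps $M_B(\theta_{a,b})^*$.

\begin{lemma}\label{opposite}
There is an anti-isomorphism $N_B\to N'_B$ which maps degree $\lambda$ to degree $\lambda^*$.
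\end{lemma}
\begin{proof}
The monoidal functor $M_B$ preserves duals. So there are isomorphisms $M_B(\lambda)\cong M_B(\lambda^*)^*$ which reverse tensor products and identify $M_B(f)$ with $M_B(f^*)^*$. As $f$ runs over the morphisms $u\phi_{a,b}v$, its dual runs over the morphisms $u\theta_{a,b}v$. Hence the two defining ideals correspond.
\end{proof}

Suppose that $\lambda=\lambda'r_ar_d^e$ and $\mu=r_d^{e'}r_b\mu'$ with $1\le a,b\le d-1$. We then put $\gap(\lambda,\mu)=e+e'$. If $\lambda$ or $\mu$ is a power of $r_d$, we put $\gap(\lambda,\mu)=\infty$.

\begin{lemma}\label{junction}
\leavevmode
\begin{enumerate}
\item If $\gap(\lambda,\mu)\ne0$, then $\nabla_A(\lambda)\ot\nabla_A(\mu)\to\nabla_A(\lambda\mu)$ is bijective.
\item If $\gap(\lambda,\mu)\ne-1$, then $\Delta_B(\lambda)^*\ot\Delta_B(\mu)^*\to\Delta_B(\lambda\mu)^*$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the exponents $e_p$ with $0<p<m$ in the expression \eqref{normal} of $\lambda\mu$. They are those of $\lambda$, those of $\mu$, and $\gap(\lambda,\mu)$ if this is finite. So if the gap is not $0$, every subspace divided out of $M_A(\lambda)\ot M_A(\mu)$ in \eqref{nabla} comes from $\lambda$ alone or from $\mu$ alone. This proves (1). The proof of (2) is the same, with the exponent $-1$.
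\end{proof}

\subsection{Embedding in a free product}

\begin{proposition}\label{embedding}
There is an injective algebra homomorphism
\[
\iota:N_A\to A*k[s]*k[\delta^{\pm1}]
\]
which fixes $\delta$, and which on $R_a\subset V^{\ot a}$, for $1\le a\le d-1$, is the restriction of $v_1\ot\dots\ot v_a\mapsto v_1sv_2s\cdots sv_a$.
\end{proposition}
\begin{proof}
Since $R_{a+b}\subset V^{\ot a-1}\ot R\ot V^{\ot b-1}$, the defining relations of $N_A$ map to zero. So $\iota$ is well defined.

The free product is a direct sum of tensor products of the spaces $A_n$ with $n>0$, separated by non-trivial words in $s$ and $\delta^{\pm1}$. The space $\nabla_A(\lambda)$ maps into one such summand, and $\lambda$ can be read off from that summand. So it is enough to prove injectivity on each $\nabla_A(\lambda)$. By Lemma \ref{junction}(1) we may assume that $\lambda=r_{a_1}\cdots r_{a_m}$ with $m\ge1$ and all $a_p<d$.

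Put $n=\sum a_p$ and $J=\{a_1+\dots+a_p\mid0<p<m\}$. Inside $V^{\ot n}$ we have
\[
M:=M_A(\lambda)=\bigcap_{i\notin J}K_i.
\]
For $j=a_1+\dots+a_p\in J$ we have
\[
M\cap K_j=R_{a_1}\ot\dots\ot R_{a_p+a_{p+1}}\ot\dots\ot R_{a_m},
\]
which is zero if $a_p+a_{p+1}>d$. Thus distributivity gives
\begin{equation}\label{rows}
\nabla_A(\lambda)=\frac{M}{\sum_{j\in J}(M\cap K_j)}=\frac{M}{M\cap\sum_{j\in J}K_j}\hookrightarrow\frac{V^{\ot n}}{\sum_{j\in J}K_j}=A_{n_1}\ot\dots\ot A_{n_l}.
\end{equation}
Here $n_1,\dots,n_l$ are the lengths of the segments obtained by cutting $\{1,\dots,n\}$ after each $i\notin J$. The map \eqref{rows} is $\iota$, once its target is identified with $A_{n_1}sA_{n_2}s\cdots sA_{n_l}$.
\end{proof}

\begin{corollary}\label{Ndomain}
If $A$ is a domain, then so are $N_A$ and $N'_A$.
\end{corollary}
\begin{proof}
Let $x\in\nabla_A(\lambda)$ and $y\in\nabla_A(\mu)$ be non-zero. If $\gap(\lambda,\mu)\ne0$, then $xy\ne0$ by Lemma \ref{junction}. Otherwise the product $\iota(x)\iota(y)$ is formed by multiplying the last tensor factor $A$ of $\iota(x)$ with the first one of $\iota(y)$. It is non-zero by Lemma \ref{spectator}. So $N_A$ is a domain, and Lemma \ref{opposite} gives the claim for $N'_A$.
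\end{proof}

\section{$\uaut(A,B)$ is a domain}

In this section $A$ and $B$ are regular algebras of dimension $d$, and $Z=\uaut(A,B)$.

\subsection{The associated graded algebra}
Define a monoid homomorphism $\hgt:\Lambda\to\mathbb N$ by $\hgt(r_a)=a(d-a)$. For $1\le a,b\le d-1$ and $a+b\le d$ we have
\[
\hgt(r_ar_b)-\hgt(r_{a+b})=2ab>0,\qquad\hgt(r_ar_d^{-1}r_{d-a})>0.
\]
Therefore $\lambda<\mu$ implies $\hgt\lambda<\hgt\mu$. So the sets $\Lambda_n=\{\lambda\mid\hgt\lambda\le n\}$ are saturated, and distinct elements of the same height are incomparable.

Let $Z_{\le n}$ be the span of the symbols $[v|\xi]_\lambda$ with $\lambda\in\Lambda_n$. Clearly $Z_{\le m}Z_{\le n}\subset Z_{\le m+n}$.

\begin{theorem}\label{graded}
The filtration $(Z_{\le n})_n$ is exhaustive. The rule $[v|\xi]_\lambda\mapsto\bar v\ot\xi|_{\Delta_B(\lambda)}$ induces an algebra isomorphism
\[
\gr Z\cong\bigoplus_{\lambda\in\Lambda}\nabla_A(\lambda)\ot\Delta_B(\lambda)^*\subset N_A\ot N'_B.
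\]
In particular $Z_{\le0}=k[\delta^{\pm1}]$.
\end{theorem}
\begin{proof}
The rule is multiplicative on symbols, so only the linear statements need a proof. For $A=B$ they follow from Theorem \ref{rv}(2), applied to $\Lambda_{n-1}\subset\Lambda_n$, together with $C(\Lambda)=\varinjlim C(\Lambda_n)$.

For general $B$, form the coend
\[
\Hscr=\int^{X\in\Cscr}F_A(X)\ot X^*
\]
in the ind-completion of $\Cscr$, with $F_A(X)$ regarded as a vector space. The functors $F_A$ and $F_B$ extend to faithful exact functors on the ind-completion which commute with colimits. They preserve duals, so $F_A(\Hscr)=\uaut(A)$ and $F_B(\Hscr)=Z$.

Let $\Hscr_n\subset\Hscr$ be the sum of the images of the objects $M_A(\lambda)\ot M(\lambda)^*$ for $\lambda\in\Lambda_n$. There are epimorphisms
\[
\Hscr_n/\Hscr_{n-1}\longleftarrow\bigoplus_{\hgt\lambda=n}M_A(\lambda)\ot M(\lambda)^*\longrightarrow\bigoplus_{\hgt\lambda=n}\nabla_A(\lambda)\ot\Delta(\lambda)^*.
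\]
By the case $A=B$, their kernels agree after applying $F_A$. Hence they agree. For the same reason $\Hscr=\bigcup_n\Hscr_n$. Applying $F_B$ proves the theorem.
\end{proof}

Fix a bi-invariant total order on the free group containing $\Lambda$. For $0\ne x\in Z$ let $n$ be minimal such that $x\in Z_{\le n}$. The \emph{leading term} $\lt(x)$ is the non-zero component of largest $\Lambda$-degree of the class of $x$ in $Z_{\le n}/Z_{\le n-1}$. By construction,
\begin{equation}\label{leading}
\lt(x)\lt(y)\ne0\quad\Longrightarrow\quad xy\ne0\ \text{ and }\ \lt(xy)=\lt(x)\lt(y).
\end{equation}

\subsection{Proof of the main theorem}

\begin{theorem}\label{domain}
If $A$ and $B$ are domains, then $Z$ is a domain, and its units are the elements $c\delta^e$ with $c\in k^\times$ and $e\in\ZZ$.
\end{theorem}
\begin{proof}
Let $x\in\nabla_A(\lambda)\ot\Delta_B(\lambda)^*$ and $y\in\nabla_A(\mu)\ot\Delta_B(\mu)^*$ be non-zero. We claim that $xy\ne0$ in $\gr Z$.

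Suppose first that $\gap(\lambda,\mu)\ne-1$. By Lemma \ref{junction}(2) we may compute $xy$ in
\[
\Delta_B(\lambda)^*\ot N_A\ot\Delta_B(\mu)^*.
\]
There it is non-zero by Corollary \ref{Ndomain} and Lemma \ref{spectator}. If $\gap(\lambda,\mu)=-1$, then by Lemma \ref{junction}(1) we may compute $xy$ in
\[
\nabla_A(\lambda)\ot N'_B\ot\nabla_A(\mu),
\]
and the same argument applies.

By \eqref{leading}, $Z$ is a domain and leading terms are multiplicative. Heights are non-negative, so a unit and its inverse both lie in $Z_{\le0}=k[\delta^{\pm1}]$. This gives the description of the units.
\end{proof}

\begin{theorem}\label{converse}
If $Z$ is a domain and $B$ has a point module, then $A$ is a domain.
\end{theorem}
\begin{proof}
A point module provides non-zero functionals $\xi_1,\xi_2,\dots$ on $B_1$ such that each $\xi_i\ot\xi_{i+1}$ vanishes on the relations of $B$. Suppose that $A$ is not a domain. Since it is graded, there are non-zero $a\in A_m$ and $b\in A_n$ with $ab=0$. Choose lifts $\tilde a\in V^{\ot m}$ and $\tilde b\in V^{\ot n}$, and put
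\[
x=[\tilde a\,|\,\xi_1\ot\dots\ot\xi_m]_{r_1^m},\qquad
y=[\tilde b\,|\,\xi_{m+1}\ot\dots\ot\xi_{m+n}]_{r_1^n}.
\]
We have $\nabla_A(r_1^m)=A_m$ and $\Delta_B(r_1^m)=M_B(r_1^m)$, and likewise for $n$. So $x$ and $y$ are non-zero by Theorem \ref{graded}.

Consider the morphisms $f_i=r_1^{i-1}\phi_{1,1}r_1^{m+n-i-1}$. The tensor $\tilde a\ot\tilde b$ lies in $\sum_i\im M_A(f_i)$, while $\xi_1\ot\dots\ot\xi_{m+n}$ is killed by every $M_B(f_i)^*$. Thus $xy=0$ by \eqref{slide}, which is a contradiction.
\end{proof}

The polynomial ring is a domain and has point modules, so Corollary \ref{criterion} follows.

\subsection{Arbitrary regular algebras}

\begin{theorem}\label{prime}
The algebra $Z$ is prime and semiprimitive, and its centre is $k$.
\end{theorem}
\begin{proof}
By Lemma \ref{junction}, two non-zero homogeneous elements of $\gr Z$ have non-zero product whenever the gap between their degrees is neither $0$ nor $-1$. Moreover $\gap(\lambda r_d^e,\mu)=\gap(\lambda,\mu)+e$. So if $x,y\in Z$ are non-zero, then $x\delta^ey\ne0$ for all but at most two integers $e$. Hence $Z$ is prime. The same observation, applied repeatedly, shows that $x\delta^e$ is not nilpotent for large $e$.

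The Jacobson radical is stable under the action of $k^\times$ given by the $\ZZ$-grading. As $k$ is infinite, the radical is homogeneous. Suppose that it contains a homogeneous element $x\ne0$. For large $e$ the element $u=x\delta^e$ has positive degree and is not nilpotent. But $1-u$ is invertible, and comparing degrees shows that every $u^i$ is a homogeneous component of its inverse. This is impossible, so the radical is zero.

Finally let $z\ne0$ be central. The $\Lambda$-degrees occurring in its class in $\gr Z$ form a finite set which is stable under conjugation by $r_d$. In a free group, an element commuting with a non-trivial power of $r_d$ is itself a power of $r_d$. Hence $z\in k[\delta^{\pm1}]$. Since $z$ commutes with the component of degree $r_1$ of $\gr Z$, it is a scalar.
\end{proof}

The next example shows that the conclusion of Theorem \ref{domain} cannot be improved to an embedding in a skew field.

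\begin{example}\label{noskew}
The algebra $E=k\langle y_1,y_2,y_3\rangle/(y_1^2+y_2^2+y_3^2)$ is a regular domain of dimension $2$ \cite{Zha}. So $A=E[y_0]$ is a regular domain of dimension $3$. Write the coaction as $y_i\mapsto\sum_jz_{ij}\ot y_j$. By Theorem \ref{graded} the $z_{ij}$ are non-zero. We claim that every homomorphism $\chi$ from $\uaut(A)$ to a skew field $D$ kills $z_{01}$, $z_{02}$ and $z_{03}$.

Composing the coaction with $\chi$ and with $A\to A/(y_0)=E$ gives a homomorphism $\psi:A\to D\ot E$. The matrix $(z_{ij})$ is invertible, so $\psi(A_1)$ spans the three dimensional left $D$-space $D\ot E_1$.

Put $X=\psi(y_0)=\sum X_j\ot y_j$, and let $Y=\sum Y_j\ot y_j\in\psi(A_1)$. Since $XY=YX$, the $3\times3$ matrix $(X_iY_j-Y_iX_j)$ is $c$ times the identity for some $c\in D$. It is also the product of a $3\times2$ matrix and a $2\times3$ matrix, so $c=0$. If some $X_i$ were non-zero, we would get $Y=(X_i^{-1}Y_i)X$ for every such $Y$, and $\psi(A_1)$ would span a line. Therefore $X=0$, as claimed.
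\end{example}

\section{The quantum special linear group}\label{sl}

\subsection{A non-homogeneous quadratic presentation}
Let $A$ be regular and put $\usaut(A)=\uaut(A)/(\delta-1)$, with $\delta$ normalised to be grouplike. Identify $R_d$ with $k$. We abbreviate the images under $M_A$ of the generating morphisms to
\[
\phi_{a,b}:R_{a+b}\to R_a\ot R_b,\qquad\theta_{a,b}:R_a\ot R_b\to R_{a+b-d}.
\]
Put $W=\bigoplus_{a=1}^{d-1}R_a\ot R_a^*$. If $M$ is a tensor product of spaces $R_a$, we write $[v|\xi]$ for $v\ot\xi\in M\ot M^*$, viewed in $TW$ by omitting the factors $R_0$ and $R_d$. By Theorem \ref{rv}(1) we have $\usaut(A)=TW/(P)$, where $P$ is spanned by the elements
\[
[\phi_{a,b}v|\xi]-[v|\phi_{a,b}^*\xi],\qquad[v|\theta_{a,b}^*\eta]-[\theta_{a,b}v|\eta].
\]

Let $Q\subset W\ot W$ be the span of the first terms of these elements. The maps $\phi_{a,b}$ and $\theta_{a,b}^*$ are injective. The two kinds of first terms overlap only when $a+b=d$, and then in the line spanned by $[\phi_{a,b}1|\theta_{a,b}^*1]$. Both relations equate this element to the scalar $\theta_{a,b}\phi_{a,b}(1)$. Hence $P=\{q-\pi(q)\mid q\in Q\}$ for a linear map $\pi:Q\to k\oplus W$.

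For $\lambda=r_{a_1}\cdots r_{a_m}$ with all $a_p<d$, put $\tilde\lambda=r_{a_1}r_d^{-1}\cdots r_{a_m}r_d^{-1}$.

\begin{proposition}\label{grsl}
For the filtration by word length in $W$ we have
\[
\gr\usaut(A)=\bigoplus_{\lambda\in\langle r_1,\dots,r_{d-1}\rangle}\nabla_A(\lambda)\ot\Delta_A(\tilde\lambda)^*\subset N_A\ot N'_A.
\]
\end{proposition}
\begin{proof}
The space $W^{\ot m}$ is the direct sum of the spaces $M\ot M^*$, where $M=M_A(\lambda)$ and $\lambda$ has length $m$. In this summand, the copy of $Q$ in position $p$ is
\[
X_p\ot M^*+M\ot Y_p.
\]
Here $X_p\subset M$ is the image of $\phi_{a_p,a_{p+1}}$ and $Y_p\subset M^*$ is the image of $\theta_{a_p,a_{p+1}}^*$, tensored with the remaining factors. Either one is zero if the corresponding map is not defined. By \eqref{nabla}, $TW/(Q)$ is therefore the right hand side of the proposition.

The $X_p$ are the subspaces $M\cap K_j$ in the proof of Proposition \ref{embedding}, so they generate a distributive lattice. The duality in the proof of Lemma \ref{opposite} identifies the $Y_p$ with the analogous subspaces for the word $r_{d-a_m}\cdots r_{d-a_1}$. So they too generate a distributive lattice. Tensoring adapted bases, we see that the $X_p\ot M^*$ and the $M\ot Y_p$ together generate a distributive lattice. In particular $TW/(Q)$ is Koszul.

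It remains to check the condition in Theorem \ref{pbw}. Take $\lambda=r_ar_br_c$. By distributivity, the corresponding part of $(Q\ot W)\cap(W\ot Q)$ is
\[
(X_1\cap X_2)\ot M^*\;+\;M\ot(Y_1\cap Y_2)\;+\;X_1\ot Y_2\;+\;X_2\ot Y_1.
\]
We treat the four summands in turn.
\begin{enumerate}
\item We have $X_1\cap X_2=R_{a+b+c}$. So we may take $t=[gv|\xi]$, where $g$ is either side of \eqref{pp}. Then $(\pi\ot1)t$ and $(1\ot\pi)t$ are both congruent to $[v|g^*\xi]$ modulo $P$.
\item Dually, $Y_1\cap Y_2$ is zero if $a+b+c<2d$. Otherwise it is the image of $g^*$, where $g$ is either side of \eqref{tt}. For $t=[v|g^*\eta]$ both reductions are congruent to $[gv|\eta]$.
\item Let $t=[(\phi_{a,b}\ot1)v\,|\,(1\ot\theta_{b,c})^*\eta]$, and let $g$ be the left side of \eqref{pt}. Then $(\pi\ot1)t=[v|g^*\eta]$ and $(1\ot\pi)t=[gv|\eta]$. By \eqref{pt}, both are congruent to $[\theta_{a+b,c}v\,|\,\phi_{a,b+c-d}^*\eta]$.
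\item The last summand is treated like the third, using \eqref{tp}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Absence of zero divisors}

\begin{theorem}\label{special}
If $A\ot A^{\op}$ is a domain, then so is $\usaut(A)$. The same holds for the quotient $H$ of $\uaut(A)$ by the relations which make $\delta$ central.
\end{theorem}
\begin{proof}
By Proposition \ref{grsl} and Lemma \ref{opposite}, $\gr\usaut(A)$ is a subalgebra of $N_A\ot N_A^{\op}$. Let $x$, $y$ be non-zero homogeneous elements of degrees $\lambda,\mu\ne1$. Apply \eqref{rows} in both tensor factors. This exhibits $x$ and $y$ as elements of $U\ot(A\ot A^{\op})$ and $(A\ot A^{\op})\ot U'$, for some vector spaces $U$ and $U'$, and their product is formed by multiplying in $A\ot A^{\op}$. So $xy\ne0$ by Lemma \ref{spectator}. Thus $\gr\usaut(A)$ is a domain, and hence so is $\usaut(A)$.

The algebra $H$ is $\ZZ$-graded, and $\delta$ is a central unit of degree $d$ in it. No non-zero multiple of $\delta-1$ is homogeneous. So every homogeneous component of $H$ injects into the domain $H/(\delta-1)=\usaut(A)$, and $H$ is a domain.
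\end{proof}

\appendix
\section{An explicit basis}

\subsection{Standard monomials}
Take $A=S$ and write the coaction as $x_i\mapsto\sum_jz_{ij}\ot x_j$. For $I=\{i_1<\dots<i_a\}\subset\{1,\dots,d\}$ put
\[
x_I=\sum_{\sigma}\operatorname{sgn}(\sigma)\,x_{i_{\sigma(1)}}\ot\dots\ot x_{i_{\sigma(a)}}.
\]
These tensors form a basis of $R_a$. Let $(\xi_J)_J$ be the dual basis. The corresponding symbols are the minors of the Manin matrix $(z_{ij})$:
\[
[I|J]:=[x_I|\xi_J]=\sum_\sigma\operatorname{sgn}(\sigma)\,z_{i_{\sigma(1)}j_1}\cdots z_{i_{\sigma(a)}j_a}.
\]
The largest minor is $\delta$. Write $J^c$ for the complement of $J$ in $\{1,\dots,d\}$.

\begin{theorem}\label{basis}
The algebra $\uaut(S)$ has a basis consisting of the products
\[
\delta^{e_0}[I_1|J_1]\delta^{e_1}\cdots[I_m|J_m]\delta^{e_m},\qquad m\ge0,\quad e_p\in\ZZ,\quad0<|I_p|=|J_p|<d,
\]
which satisfy the following conditions for $0<p<m$.
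\begin{enumerate}
\item If $e_p=0$, then $\max I_p\ge\min I_{p+1}$.
\item If $e_p=-1$, then $\max J_{p+1}^c\ge\min J_p^c$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that the words $\delta^{e_0}x_{I_1}\delta^{e_1}\cdots x_{I_m}\delta^{e_m}$ satisfying (1) form a basis of $N_S$. By Lemma \ref{junction} we may assume that all $e_p$ are zero.

The relations of $N_S$ are $\sum\pm x_Ix_{I'}=0$, where the sum runs over the partitions $K=I\sqcup I'$ of a fixed set into parts of fixed sizes. Exactly one term has $\max I<\min I'$, and it is the one for which the sum of the elements of $I$ is smallest. Eliminating such a term increases the sequence of sums of $I_1,\dots,I_m$ lexicographically. So the process terminates, and the words satisfying (1) span.

For independence use \eqref{rows}. Its target has a basis indexed by the words in $1,\dots,d$ which are weakly decreasing on each segment. Let $w$ be the concatenation of the increasing enumerations of $I_1,\dots,I_m$. Condition (1) says precisely that $w$ is such a basis word. Every other word in the expansion of $x_{I_1}\ot\dots\ot x_{I_m}$ is lexicographically larger than $w$, and it remains so after its segments are sorted decreasingly. Thus $\iota(x_{I_1}\cdots x_{I_m})$ is $w$ plus larger basis words. This proves independence.

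Since $\phi_{a,d-a}(x_{\{1,\dots,d\}})=\sum_I\pm x_I\ot x_{I^c}$, the anti-isomorphism of Lemma \ref{opposite} sends $x_I$ to a non-zero multiple of $\xi_{I^c}\delta^{-1}$. It therefore turns our basis of $N_S$, up to scalars, into the words $\delta^{e_0}\xi_{J_1}\delta^{e_1}\cdots\xi_{J_m}\delta^{e_m}$ satisfying (2). So these form a basis of $N'_S$. The theorem now follows from Theorem \ref{graded}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Artin and W.~Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. \textbf{66} (1987), 171--216.

\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem{BDV} J.~Bichon and M.~Dubois-Violette, \emph{The quantum group of a preregular multilinear form}, Lett. Math. Phys. \textbf{103} (2013), 455--468.

\bibitem{BG} A.~Braverman and D.~Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra \textbf{181} (1996), 315--328.

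\bibitem{CFR} A.~Chervov, G.~Falqui and V.~Rubtsov, \emph{Algebraic properties of Manin matrices. I}, Adv. in Appl. Math. \textbf{43} (2009), 239--315.

\bibitem{CWW} A.~Chirvasitu, C.~Walton and X.~Wang, \emph{On quantum groups associated to a pair of preregular forms}, arXiv:1605.06428.

\bibitem{DRS} P.~Doubilet, G.-C.~Rota and J.~Stein, \emph{On the foundations of combinatorial theory. IX}, Studies in Appl. Math. \textbf{53} (1974), 185--216.

\bibitem{Gro} F.~Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. \textbf{107} (1992), 127--133.

\bibitem{H1} H.~Huang, V.~C.~Nguyen, C.~Ure, K.~B.~Vashaw, P.~Veerapen and X.~Wang, \emph{Twisting Manin's universal quantum groups and comodule algebras}, arXiv:2209.11621.

\bibitem{H2} H.~Huang, V.~C.~Nguyen, K.~B.~Vashaw, P.~Veerapen and X.~Wang, \emph{Quantum-symmetric equivalence for superpotential algebras}, arXiv:2507.05612.

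\bibitem{Ing} C.~Ingalls, \emph{A classification of four-dimensional Koszul Artin--Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues}, arXiv:2612.06596.

\bibitem{KV} B.~Kriegk and M.~Van den Bergh, \emph{Representations of non-commutative quantum groups}, Proc. Lond. Math. Soc. \textbf{110} (2015), 57--82.

\bibitem{Lev} T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem{Man} Yu.~I.~Manin, \emph{Quantum groups and non-commutative geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Pop} V.~L.~Popov, \emph{Contractions of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem{RV} T.~Raedschelders and M.~Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary}, arXiv:1509.03157.

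\bibitem{RV2} T.~Raedschelders and M.~Van den Bergh, \emph{The representation theory of noncommutative $\mathcal O(\mathrm{GL}_2)$}, J. Noncommut. Geom. \textbf{11} (2017).

\bibitem{Sch} P.~Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24} (1996), 3797--3825.

\bibitem{TV} J.~Tate and M.~Van den Bergh, \emph{Homological properties of Sklyanin algebras}, Invent. Math. \textbf{124} (1996), 619--647.

\bibitem{WW} C.~Walton and X.~Wang, \emph{On quantum groups associated to non-Noetherian regular algebras of dimension 2}, arXiv:1503.09185.

\bibitem{Zha} J.~J.~Zhang, \emph{Non-Noetherian regular rings of dimension 2}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1645--1653.

\end{thebibliography}
\end{document}
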